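# Stability of 2D Taylor–Couette flow in the exterior disk beyond the size $\nu^{1/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Taylor–Couette flow $(Ar+B/r)\mathbf e_\theta$ outside the unit disk, with Navier-slip conditions and $\nu\ll|B|$. Li, Zhang and Zhang proved stability and logarithmic decay for vorticity perturbations of size $|\nu B|^{1/2}$. We enlarge the admissible size to $\nu^{1/3}|B|^{2/3}(\log(|B|/\nu))^{\gamma}$, for some $\gamma>0$, in a weighted Sobolev space with one radial derivative. The non-radial vorticity decays at any prescribed polynomial rate, provided the data are sufficiently localized and $|B|/\nu$ is large. At the size $|\nu B|^{1/2}$, we show that a weighted $L^2$ bound on the vorticity suffices. The proof corrects the weighted enstrophy by a multiplier that is smoothing in both variables.

## 1. Introduction

The subject of this paper is the Navier–Stokes system
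$$\partial_tV-\nu\Delta_xV+V\cdot\nabla_xV+\nabla_xP=0,\qquad \operatorname{div}V=0$$
in $\Omega=\{x\in\mathbb R^2:|x|>1\}$. For all constants $A,B$ it has the steady solution
$$V^\star=(Ar+B/r)\,\mathbf e_\theta,$$
the Taylor–Couette (TC) flow. When $\nu\ll|B|$, differential rotation mixes a perturbation, and viscosity removes its non-radial part near radius $r$ at the rate $\kappa/r^2$, where $\kappa=\nu^{1/3}|B|^{2/3}$. We ask how large the perturbation may be for this to persist. The closest earlier results are the following.

- **TC flow.** Maekawa [10] treated slow rotation in the exterior disk. An, He and Li [1] obtained the threshold exponent $1/2$ in an annulus. In the exterior disk, Li, Zhang and Zhang developed the linear theory [8] and proved nonlinear stability at the size $|\nu B|^{1/2}$ [9]. We know of no later improvement of this size.
- **Plane Couette flow on $\mathbb T\times\mathbb R$.** Stability holds at the size $c\nu^{1/2}$ for vorticity in $H^{\log}_xL^2_y$ [11], and this exponent is sharp at low regularity [6]. It holds at the size $c\nu^{1/3}$ in higher Sobolev spaces [12], in fact in $H^2$ [13]. Smaller exponents are known for Gevrey data [7].
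- **Plane Couette flow between walls.** Wei and Zhang [14] reached $c\nu^{1/3}$ for $H^3$ vorticity with Navier-slip conditions. This exponent was extended to the infinite channel [4] and to Robin conditions [5].

### 1.1. The perturbation equation

Let $U=V-V^\star=\nabla_x^\perp\Phi\in L^2(\Omega)$ and $W=\operatorname{curl}U$. As in [9], we impose $U\cdot\mathbf n=0$ and $W=0$ on $\partial\Omega$. We write $F=\sum_kF_ke^{ik\theta}$ and $F_{\neq}=F-F_0$. For $U$, this notation refers to the polar components.

A rotating frame removes $A$, and a reflection makes $B$ positive. Replacing $(t,W,\nu)$ by $(|B|t,W/|B|,\nu/|B|)$ then gives $B=1$. With $y=\log r$, the vorticity equation becomes
$$r^2\partial_tW+\partial_\theta W+\{\Phi,W\}=\nu\Delta W,\qquad W|_{y=0}=0,\tag{1.1}$$
where $\Delta=\partial_\theta^2+\partial_y^2$ and $\{F,G\}=\partial_yF\,\partial_\theta G-\partial_\theta F\,\partial_yG$. The Biot–Savart law reads
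$$\partial_y\Phi_0=-\int_y^\infty r^2W_0\,dy',\qquad \Phi_k=\mathcal G_k(r^2W_k)\quad(k\ne0),$$
$$\mathcal G_kF=-\int_0^\infty G_k(y,y')F(y')\,dy',\qquad G_k=\frac{e^{-|k||y-y'|}-e^{-|k|(y+y')}}{2|k|}.$$

### 1.2. Key ideas

Following [14], we subtract an explicit approximate solution and keep the remainder below $\nu^{1/2}$. We use arctangent multipliers as in [3], and their shifted versions, which Wei and Zhang [13] introduced to control echoes. Related corrections of the enstrophy in domains with walls appear in [2, 5]. Space-time weights, localization to annuli, and the use of the velocity energy for the radial mode are taken from [8, 9]. We add three ingredients.

1. **A smoothing correction.** Our multiplier has size $|k|^{-1}\min(L,\nu^{-1/3}/|\xi|)$, where $\xi$ is the radial frequency. In the transport term, the top-order contribution to the enstrophy cancels, and the correction can absorb a derivative. This removes the need for any regularity of the remainder.
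2. **A large weight at low frequencies.** An echo takes its input near $\xi=0$ and, once it is strong, deposits its output at large $|\xi|$. Taking $L$ large therefore gains a factor $L^{-1/4}$. The price is a Gronwall factor, which is affordable because the approximation error is below $\nu^{1/2}$ by a power of $\nu$.
3. **Separate weights for vorticity and stream function.** The elliptic estimate tolerates only a bounded range of spatial weights. We place the excess weight on the other factor of each product.

### 1.3. Main theorems

Fix $0<\varepsilon<2$ and $q>0$, and set
$$p=\varepsilon+2q,\qquad \Lambda=(r^2+\kappa t)^q .$$
In this subsection, spatial norms are those of $L^2(\Omega)$. Let
$$\|F\|_Y=\|r^{1+p}F\|_{L^2},\qquad \|F\|_X=\|r^{2+p}F\|_{L^2}+\|r^{3+p}\nabla_xF\|_{L^2}+\|r^{3+p}\nabla_x\partial_\theta F\|_{L^2},$$
where elements of $X$ are required to vanish on $\partial\Omega$. We measure solutions on $0<t<\infty$ by
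$$\begin{aligned}\mathcal N(W)={}&\|r^{1+\varepsilon}\Lambda W_{\neq}\|_{L^\infty_tL^2}+\kappa^{\frac12}\|r^{\varepsilon}\Lambda W_{\neq}\|_{L^2_tL^2}+|B|^{\frac12}\big\|r^{\varepsilon-1}(1+\kappa t)^q|\partial_\theta|^{\frac12}U_{\neq}\big\|_{L^2_tL^2}\\&+\|rW_0\|_{L^\infty_tL^2}+\|U_0\|_{L^\infty_tL^2}+\nu^{\frac12}\|W_0\|_{L^2_tL^2}.\end{aligned}$$

**Theorem 1.1.** *There are positive constants $\gamma,C_*,\mathsf R_*$, depending only on $\varepsilon$ and $q$, with the following property. Let*
$$|B|/\nu\ge\mathsf R_*,\qquad 1\le K\le\big(\log(|B|/\nu)\big)^\gamma,\qquad M_K=\exp\big(C_*K^{1/(2\gamma)}\big).$$
*Suppose that $W(0)=W^\sharp+W^\flat$, with real $W^\sharp,W^\flat$ satisfying*
$$\|W^\sharp\|_X\le K\nu^{\frac13}|B|^{\frac23},\qquad \|W^\flat\|_Y\le M_K^{-1}|\nu B|^{\frac12}.$$
*Then the global solution satisfies*
$$\mathcal N(W)\le C_*\|W^\sharp\|_X+M_K\|W^\flat\|_Y .$$
*In particular, if $\|W(0)\|_X\le\nu^{1/3}|B|^{2/3}(\log(|B|/\nu))^\gamma$, then*
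$$\|r^{1+\varepsilon}W_{\neq}(t)\|_{L^2}\le C_*(1+\kappa t)^{-q}\|W(0)\|_X\qquad(t\ge0).$$

When $W^\sharp=0$, the radial mode needs less localization.

**Theorem 1.2.** *Let $p<2$. There are $c,C,\mathsf R_*>0$, depending only on $\varepsilon$ and $q$, such that if $|B|/\nu\ge\mathsf R_*$ and*
$$\mathcal M:=\|r^{1+p}W_{\neq}(0)\|_{L^2}+\|rW_0(0)\|_{L^2}+\|U_0(0)\|_{L^2}\le c|\nu B|^{\frac12},$$
*then $\mathcal N(W)\le C\mathcal M$.*

Some comments on these statements follow.

(a) **The threshold.** Theorem 1.1 lowers the exponent of [9] from $1/2$ to $1/3$, and the prefactor grows with the Reynolds number. The results at exponent $1/3$ in [4, 5, 12, 13, 14] all require a small prefactor. We prove no instability for larger data, and $\gamma$ is not optimized.

(b) **Comparison of norms.** The hypothesis of [9] is that
$$\|rW_0\|_{L^2}+\|U_0\|_{L^2}+\sum_{k\ne0}\big\|r^{2+\varepsilon}\log(\hat Cr^2)\,(W_k,r\partial_rW_k)\big\|_{L^2}\ll|\nu B|^{\frac12}$$
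at $t=0$. This quantity controls $\mathcal M$ when $q\le\frac12$, so Theorem 1.2 covers that class of data. The space $X$ asks for more angular regularity, and for one derivative of the radial mode. Our conclusion replaces the weight $\log(\hat Cr^2+\kappa t)$ by $(r^2+\kappa t)^q$. It is square-summed in $k$, and does not reproduce the $\ell^1$ summation or the full $k$-dependence of the bounds in [9].

(c) **The decay rate.** It is observed in [9] that small powers of time are accessible, and suggested that this may be the limit for the nonlinear problem. Theorem 1.1 allows every $q$ when the radial mode is also localized.

For data in $Y$, the power $q$ is optimal already for the linearized equation. Take $A=0$ and $W(0)=\chi(\log(r/\ell))\cos\theta$, with $\chi$ a bump function and $\ell$ large. Then $|\frac d{dt}\int_\Omega W(t)W(0)|\lesssim|B|\ell^{-2}\|W(0)\|_{L^2}^2$. At $t=c\ell^2/|B|$, this gives $\|r^{1+\varepsilon}W(t)\|_{L^2}\gtrsim(|B|t)^{-q}\|W(0)\|_Y$.

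The rest of the paper is arranged as follows.

- Section 2 introduces the weights and local coordinates.
- Section 3 constructs the approximate solution.
- Sections 4 and 5 contain the linear and nonlinear estimates for the remainder.
- Section 6 proves both theorems. The appendices treat approximation of the data and the operator $\mathcal G_k$.

### 1.4. Notations

From now on $A=0$ and $B=1$. We write $\nabla=(\partial_\theta,\partial_y)$ and $F'=\partial_yF$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\frac{d\theta}{2\pi}dy)$, or to $L^2(\mathbb R)$ for functions of the variable $\zeta$ introduced below. Thus $\|F\|_{L^2(\Omega)}\approx\|rF\|$ and $|U|=r^{-1}|\nabla\Phi|$. We set
$$N=\nu^{-\frac13},\quad \tau=\frac t{r^2},\quad \langle t\rangle=(1+t^2)^{\frac12},\quad \mu=\Big(1+\frac tN\Big)^{-1},\quad \vartheta=\min\Big(1,\frac tN\Big)^{\frac23},\quad \eta=\tfrac14\min\big(q,\tfrac14\big).$$

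*Case I* is the setting of Theorem 1.1. *Case II* is that of Theorem 1.2, where we put $W^\sharp=0$ and $K=1$. In both cases $S:=\|W^\sharp\|_X\le K/N$.

A small constant $c_0=c_0(\varepsilon,q)\in(0,\frac12)$ is fixed in Section 6, and $\nu$ is always small in terms of $c_0$. Until that section, $c$, $C$ and the constants in $\lesssim$ depend only on $\varepsilon,q$, and **not** on $c_0$ or $K$. The letter $\mathsf P$ denotes any quantity $C'K^{C'}$ with $C'=C'(\varepsilon,q,c_0)$.

By Appendix A, we may assume that the data are smooth and compactly supported in $\Omega$.

## 2. Weights and the basic energy estimate

### 2.1. The weights

Let $R=\max(1,c_0\sqrt{t/N})$ and $w=r^{1+\varepsilon}\max(r,R)^{2q}$. Define
$$\begin{aligned}&\text{Case I:}&&w_0=r\max(1,r/R)^p,&&v=r^{\varepsilon-1}R^{2q};\\&\text{Case II:}&&w_0=r,&&v=r^{-2}w.\end{aligned}$$
In both cases, direct inspection gives
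$$r\le w_0\le w\le rvw_0,\qquad r^{-1}\le v\le r^{-2}w,\tag{2.1}$$
$$|w'|\lesssim w,\qquad|w_0'|\lesssim w_0,\qquad|v'|\le(1-c)v,\tag{2.2}$$
$$0\le r^2\partial_tw\le qc_0^2N^{-1}w,\qquad\partial_tw_0\le0.\tag{2.3}$$
In Case I we also have $w=w_0$ for $t\le N$.

Write $\mathbf wF=wF_{\neq}+w_0F_0$. For $\phi$ with zero angular mean, put $\|\phi\|_+=\|v|\partial_\theta|^{1/2}\nabla\phi\|$. One-dimensional Sobolev inequalities give
$$\|v\partial_\theta\phi\|_{L^\infty_yL^2_\theta}+\|v\phi'\|_{L^2_yL^4_\theta}\lesssim\|\phi\|_+,\qquad\|F_{\neq}\|_{L^2_yL^\infty_\theta}\lesssim\|\partial_\theta F\|.\tag{2.4}$$

**Lemma 2.1.** *There is $C_0=C_0(\varepsilon,q)\ge1$ with the following property. If $F(y)$ decays rapidly, $F(0)=0$, and $b=-\int_y^\infty r^2F$, then*
$$\nu\langle F'',w_0^2F\rangle+\langle r^2w_0\partial_tw_0,F^2\rangle+C_0\nu\langle F',b\rangle\le-\frac\nu2\|w_0F'\|^2-\nu\|w_0F\|^2+C_0\nu\mathbf 1_{R=1}\|rw_0F\|^2 .$$

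*Proof.* For suitable $C_0$, the first term is at most $-\frac\nu2\|w_0F'\|^2+(C_0-1)\nu\|w_0F\|^2$. The third equals $-C_0\nu\|rF\|^2$. It remains to compensate the density $C_0\nu w_0^2F^2$.

Where $w_0=r$, the third term does so. Elsewhere we are in Case I with $r>R$. If $R>1$, the second term does so, since
$$-r^2\partial_tw_0/w_0=pr^2/(2t)\ge pc_0^2/(2N)\ge C_0\nu .$$
If $R=1$, we keep the density on the right-hand side. ∎

Note that $\int_0^\infty\nu\mathbf 1_{R=1}\,dt=\nu N/c_0^2\le1$. Also, $\|b\|\lesssim\|r^{2+p}F\|$ by Cauchy–Schwarz.

### 2.2. Local coordinates

For integers $m\ge0$, let
$$r_m=e^m,\qquad\tau_m=t/r_m^2,\qquad s_m=\tau_m/N,\qquad I_m=\{y>0:|y-m|<2\}.$$
On $I_m$ we use the coordinate $\zeta=r_m^2/r^2$, so that $\tau=\tau_m\zeta$. These changes of variable are smooth uniformly in $m$. A hat denotes the unitary Fourier transform in $\zeta$, with dual variable $\xi$.

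Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\chi(y-m)=1$. Choose $\tilde\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $P_mF$ be $\chi(y-m)F$, regarded as a function of $\zeta$ and extended by zero to $\mathbb R$. For a function $u$ on $\mathbb R$, let $E_mu=\tilde\chi(y-m)u(\zeta)$ for $y>0$. Then $F=\sum_mE_mP_mF$.

We write $v_m$ for the value of $v$ at $y=m$. Similarly, $w_{m,k}$ is the value there of $w$ if $k\ne0$, and of $w_0$ if $k=0$. For $\lambda\ge1$, set
$$|u|_\lambda^2=\int\frac{\lambda|\hat u|^2}{\lambda^2+\xi^2}\,d\xi,\qquad\text{so that}\qquad\Big|\int T\bar u\,d\zeta\Big|\le\big(\lambda\|T\|^2+\lambda^{-1}\|\partial_\zeta T\|^2\big)^{\frac12}|u|_\lambda.\tag{2.5}$$

## 3. Estimates of the approximate solution

This section concerns Case I. In Case II all the functions constructed here vanish.

Let $\bar W(t,y)$ solve $r^2\partial_t\bar W=\nu\bar W''$, with zero boundary value and initial value $W_0^\sharp$. Put $\bar b=-\int_y^\infty r^2\bar W$. Define $W^a=\bar W+\widetilde W$, where
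$$\widetilde W=\sum_{j\ne0}h_je^{ij(\theta-\tau)},\qquad h_j=W^\sharp_je^{-\Theta_j},\qquad\Theta_j=\frac{ij}{r^2}\int_0^t\bar b\,dt'+\frac43\nu j^2\tau^3 .$$
Let $\widetilde\Phi$ be the stream function of $\widetilde W$. With $\Gamma=\partial_y-2\tau\partial_\theta$, we have $\Gamma\widetilde W=\sum_jh_j'e^{ij(\theta-\tau)}$. Differentiation gives
$$(r^2\partial_t+\partial_\theta-\nu\Delta)W^a=-\bar b\,\partial_\theta\widetilde W-\mathcal V,\qquad\mathcal V=\nu\big(\partial_y\Gamma+2\tau\partial_\theta\Gamma-4\tau\partial_\theta+\partial_\theta^2\big)\widetilde W.\tag{3.1}$$

We use the local norms
$$\|F\|_{m,j}=j^2\|F\|_{L^2(I_m)}+|j|\,\|F'\|_{L^2(I_m)}\gtrsim|j|^{\frac32}\|F\|_{L^\infty(I_m)}.$$
The numbers $S_{m,j}=r_m^{3+p}\|W_j^\sharp\|_{m,j}$ satisfy $\sum_{m,j}S_{m,j}^2\lesssim S^2$.

Since $R^2\le\mu^{-1}\le r_m^2(1+s_m)$, we have on $I_m$
$$w\lesssim r_m^{1+p}(1+s_m)^q,\qquad v\lesssim r_m^{p-1}(1+s_m)^q,\qquad w/v\lesssim r_m^{2+2q},\qquad r_m^{-2}\le\mu(1+s_m).\tag{3.2}$$

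### 3.1. The vorticity

**Lemma 3.1.** *Let $K_t=1+K\min(1,t/N)$. Then*
$$\sup_t\big(\|rw_0\bar W\|+\|rw_0\bar W'\|+\|\bar b\|_{H^2}\big)+\nu^{\frac12}\|w_0\bar W\|_{L^2_tL^2}\lesssim S,\tag{3.3}$$
$$K_t^{-1}\|h_j\|_{m,j}+\frac{Nr_m^2}{K^2|j|}\|\partial_th_j\|_{m,j}\lesssim r_m^{-3-p}e^{-cj^2s_m^3}S_{m,j},\tag{3.4}$$
$$\|rw\widetilde W\|\lesssim S,\qquad\|w(1+\tfrac\tau N)\partial_\theta^2\widetilde W\|+K^{-1}\|w(1+\tfrac\tau N)\partial_\theta\Gamma\widetilde W\|\lesssim S\mu,\tag{3.5}$$
$$\big\|\tfrac wv\partial_\theta\widetilde W\big\|_{L^\infty_yL^4_\theta}+\big\|\tfrac wv\Gamma\widetilde W\big\|_{L^2_yL^\infty_\theta}\lesssim KS\mu^{\frac{1+\varepsilon}2}.\tag{3.6}$$

*Proof.* We have $\partial_t\bar b=\nu\bar W'$. So for $F=\bar W$, the left side in Lemma 2.1 equals $\frac12\frac d{dt}(\|rw_0\bar W\|^2+C_0\|\bar b\|^2)$. Gronwall's inequality bounds this energy, and also $\nu\int(\|w_0\bar W\|^2+\|w_0\bar W'\|^2)\,dt$, by $CS^2$.

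The function $G=\bar W'$ solves $\partial_tG=\nu(r^{-2}G')'$ with $G'|_{y=0}=0$. Hence
$$\tfrac12\tfrac d{dt}\|rw_0G\|^2\le-\nu\langle r^{-2}G',(r^2w_0^2G)'\rangle\le C\nu\|w_0G\|^2 .$$
Since $\bar b'=r^2\bar W$ and $w_0\ge r$, this proves (3.3).

It follows that $|\bar b|+|\bar b'|\lesssim K/N$. On $I_m$ we therefore have $\operatorname{Re}\Theta_j\approx j^2s_m^3$ and
$$|\Theta_j'|\lesssim K|j|s_m+j^2s_m^3,\qquad r_m^2\big(|\partial_t\Theta_j|+|\partial_t\Theta_j'|\big)\lesssim N^{-1}\big(K|j|+j^2s_m^2\big).$$
Powers of $j^2s_m^3$ are absorbed by the exponential, and $s_m\le t/N$. This gives (3.4).

To obtain (3.5) and (3.6), multiply by the weights, use (3.2), and sum. For (3.6) we also use $H^{1/2}(\mathbb T)\subset L^4(\mathbb T)$ and (2.4). No factor $K$ occurs when $h_j$ is not differentiated, since $|h_j|\le e^{-cs_m^3}|W_j^\sharp|$ on $I_m$. ∎

### 3.2. The stream function

**Lemma 3.2.** *We have*
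$$\|\widetilde\Phi\|_+\le\|v\partial_\theta\nabla\widetilde\Phi\|\lesssim\frac{K_tS}{\langle t\rangle},\qquad\int_0^\infty\|r^{-1}\partial_\theta\widetilde\Phi\|_{L^\infty}\,dt\lesssim K^2S.\tag{3.7}$$
*Moreover, $\widetilde\Phi=\Phi^{(1)}+\Phi^{(2)}$, where both parts have zero angular mean and*
$$\big\|\vartheta\|\Phi^{(1)}\|_+\big\|_{L^2_t}\lesssim K^2SN^{-\frac12-\eta},\qquad\|r^{-1}\partial_\theta\Phi^{(2)}\|_{L^\infty}\lesssim K^2SN^{\frac14}\langle t\rangle^{-2}.\tag{3.8}$$

*Proof.* The function $H_{m,j}=P_m(r^2h_j)$ lies in $H^1(\mathbb R)$, because $h_j$ vanishes at $y=0$. We have
$$\widetilde\Phi_j=\mathcal G_j\sum_mE_mu_{m,j},\qquad u_{m,j}=H_{m,j}e^{-ij\tau_m\zeta}.$$

**Step 1. Pointwise decay.** We use (3.4), together with
$$(j^2+\xi^2)\big(j^2+(\xi-j\tau_m)^2\big)\gtrsim j^4\langle\tau_m\rangle^2,\qquad r_m^2\langle\tau_m\rangle\ge\langle t\rangle .$$
For $0\le\beta\le q$, they give
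$$v_m|j|^{\frac12}|u_{m,j}|_{|j|}\lesssim\frac{K_t}{\langle t\rangle}\Big(\frac R{r_m}\Big)^{2q}e^{-cs_m^3}S_{m,j}\lesssim\frac{K_t}{\langle t\rangle}(\mu r_m^2)^{-\beta}S_{m,j}.\tag{3.9}$$
Taking $\beta=0$ and applying (B.1) proves the first part of (3.7).

**Step 2. Integrated decay.** Define
$$H^*_{m,j}(\xi)=\int_0^\infty(1+s_m)^q|\partial_t\hat H_{m,j}(t,\xi)|\,dt .$$
Since $\hat H_{m,j}\to0$ as $t\to\infty$, we have $(1+s_m)^q|\hat H_{m,j}|\le H^*_{m,j}$ at all times. Minkowski's inequality and (3.4) give
$$\|H^*_{m,j}\|_{L^1}\lesssim\|\langle\xi\rangle H^*_{m,j}\|_{L^2}\lesssim K^2r_m^{-1-p}S_{m,j}.\tag{3.10}$$
By (B.2),
$$\|r^{-1}\partial_\theta\widetilde\Phi\|_{L^\infty}\lesssim\sum_{m,j}r_m^{-1}\int\frac{|j|\,H^*_{m,j}(\xi)}{j^2+(\xi-j\tau_m)^2}\,d\xi .\tag{3.11}$$
Furthermore,
$$\int_0^\infty\frac{|j|\,dt}{j^2+(\xi-j\tau_m)^2}\le\frac{\pi r_m^2}{|j|}.\tag{3.12}$$
Thus the time integral of (3.11) is at most $CK^2\sum_{m,j}r_m^{-p}|j|^{-1}S_{m,j}\lesssim K^2S$.

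**Step 3. The decomposition.** Let $\Phi^{(2)}$ be the contribution of those $m$ with $r_m\le N^{1/8}$, with $\hat H_{m,j}$ restricted to $|\xi|\le|j|\tau_m/2$. In that region the denominator in (3.11) is at least $cj^2r_m^{-4}\langle t\rangle^2$. The second bound in (3.8) follows from (3.10) and $r_m^2\le N^{1/4}$.

The rest, $\Phi^{(1)}$, has two parts. In the first, $r_m\le N^{1/8}$ and $|\xi|>|j|\tau_m/2$, so that $\vartheta\lesssim N^{-2/3}r_m^{4/3}\langle\xi\rangle$. By (B.1), (3.2), (3.12) and (3.10), its contribution to $\int\vartheta^2\|\cdot\|_+^2\,dt$ is at most
$$C\sum_{r_m\le N^{1/8}}\sum_jN^{-\frac43}r_m^{\frac83+2p}\|\langle\xi\rangle H^*_{m,j}\|_{L^2}^2\lesssim K^4S^2N^{-\frac54}.$$
In the second part, $r_m>N^{1/8}$. By (3.9) with $\beta=4\eta$, its $\|\cdot\|_+$ norm is at most $CKSN^{-\eta}\mu^{-1/4}/t$. Since $\|\vartheta\mu^{-1/4}/t\|_{L^2_t}\lesssim N^{-1/2}$ and $\eta\le\frac1{16}$, the first bound in (3.8) follows. ∎

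## 4. Energy estimates with a smoothing multiplier

Set
$$f=W-W^a,\qquad\psi=\Phi_{\neq}-\widetilde\Phi,\qquad b=-\int_y^\infty r^2f_0 .$$
Then $f|_{y=0}=0$. By (1.1) and (3.1),
$$r^2\partial_tf+\partial_\theta f-\nu\Delta f=\mathcal F,\qquad\partial_tb=\nu f_0'+J,\qquad J=(\partial_\theta\Phi\,W_{\neq})_0,\tag{4.1}$$
where
$$\mathcal F=2\tau\,\partial_\theta\Phi\,\partial_\theta\widetilde W-\{\Phi,f\}+\mathcal F_1+\mathcal F_2+\mathcal F_3+\mathcal V,\tag{4.2}$$
$$\mathcal F_1=\partial_\theta\Phi\,\Gamma\widetilde W-\Phi_{\neq}'\,\partial_\theta\widetilde W,\qquad\mathcal F_2=\partial_\theta\Phi\,\bar W',\qquad\mathcal F_3=-b\,\partial_\theta\widetilde W.$$

### 4.1. Construction of the energy

Let $t_*=N(K/c_0)^{4/\varepsilon}$ and
$$L=\begin{cases}(K/c_0)^8,&t<t_*,\\1,&t\ge t_*,\end{cases}\qquad\rho(\xi)=\min(L,N/|\xi|).$$
Put $\omega_0=1$, and $\omega_j=\mu|j|^{-10/9}$ for $j\ne0$. For $j\ne k$, write $\lambda=|j|+|k|$. On the $m$-th annulus, define the following functions of $(t,k,\xi)$:
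$$d_j=\frac\lambda{\lambda^2+(\xi+j\tau_m)^2},\qquad d=\sum_{j\ne k}\omega_jd_j+\mathbf 1_{k\ne0}\frac N{N^2+\xi^2},$$
$$a=\sum_{j\ne k}\frac{\omega_j}{|k-j|}\Big(\frac\pi2+\operatorname{sgn}(k-j)\arctan\frac{\xi+j\tau_m}\lambda\Big)+\frac{\mathbf 1_{k\ne0}}{|k|}\Big(\frac\pi2+\operatorname{sgn}k\,\arctan\frac\xi N\Big).$$
For $k\ne0$, splitting the sum at $|k-j|=|k|/2$ shows that $\sum_{j\ne k}\omega_j/|k-j|\lesssim|k|^{-1}$. Since each $\omega_j$ is nonincreasing in time, we obtain
$$0\le a\lesssim\begin{cases}|k|^{-1},&k\ne0,\\\mu,&k=0,\end{cases}\qquad(r_m^2\partial_t-k\partial_\xi)a\le-d.\tag{4.3}$$

Our multiplier is $\mathfrak n=c_0\rho a$. To handle the wall, let $\sigma=\min(1,Ny)$, and put $f^m=P_mf$ and $g^m=P_m(\sigma f)$. Define
$$\mathcal E=\|r\mathbf wf\|^2+C_0\|b\|^2+\sum_{m,k}r_m^2w_{m,k}^2\int\mathfrak n\,|\hat g^m_k|^2\,\mathrm d\xi,$$
$$\mathcal Q=\sum_{m,k}w_{m,k}^2\int\rho\,d\,|\hat g^m_k|^2\,\mathrm d\xi,\qquad\mathcal D=\nu\|\mathbf w\nabla f\|^2+\nu\|w_0f_0\|^2+\mathcal Q.$$
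Since $a\ge0$, the energy $\mathcal E$ can only jump downward at $t_*$.

The test function associated with $\mathcal E$ is
$$\mathcal Z=\mathbf w^2f+Z,\qquad Z_k=\sum_m2\zeta^2\sigma\chi(y-m)\,w_{m,k}^2\,\mathfrak n(D_\zeta)g^m_k .$$
It is real, because $\mathfrak n$ is even in $(k,\xi)$, and it vanishes at $y=0$. From (4.3), $\rho\le L$, $|\xi|\rho\le N$ and $|\sigma'|\le N$, we get the smoothing bounds
$$\begin{aligned}\|w^{-1}\partial_\theta Z\|+N^{-1}\|w^{-1}\partial_\theta Z'\|&\lesssim c_0L\|wf_{\neq}\|,\\\|rw_0^{-1}Z_0\|+N^{-1}\|rw_0^{-1}Z_0'\|&\lesssim c_0L\mu\,\mathcal E^{\frac12}.\end{aligned}\tag{4.4}$$

### 4.2. Coercivity and the energy inequality

**Lemma 4.1.** *We have*
$$\|v\partial_\theta\nabla\psi\|^2\lesssim\|wf_{\neq}\|^2\lesssim\min(\mathcal E,N\mathcal D),\tag{4.5}$$
$$\|\psi\|_+^2\lesssim L^{-1}\mathcal Q+LN^{-1}\|wf_{\neq}\|^2\lesssim L\mathcal D.\tag{4.6}$$

*Proof.* Poincaré's inequality gives $N\|f_k\|_{L^2(0,1/N)}\le\|f_k'\|_{L^2(0,1/N)}$. Hence
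$$N^2\|w(1-\sigma)f_{\neq}\|^2+\sum_{m,\,k\ne0}w_{m,k}^2\|\partial_\zeta g_k^m\|^2\lesssim\|w\nabla f_{\neq}\|^2.\tag{4.7}$$
For $k\ne0$ we have $N^{-1}\le2\rho d+\nu\xi^2$, as one sees by separating $|\xi|\le N$ and $|\xi|>N$. Together with (4.7), this gives $\|wf_{\neq}\|^2\lesssim N\mathcal D$. The bound by $\mathcal E$ is immediate.

Apply (B.1) with the cutoff $e^{2y}\tilde\chi(y)$, and use $r^2v\le w$. This yields
$$|k|\big(\|v\psi_k'\|^2+k^2\|v\psi_k\|^2\big)\lesssim\sum_mw_{m,k}^2\int d_0|\hat f_k^m|^2\,\mathrm d\xi .$$
Since $d_0\le1/|k|$, the first inequality in (4.5) follows.

The difference $f_k^m-g_k^m$ is supported in an interval of length $O(1/N)$, and $\int d_j\,\mathrm d\xi=\pi$. So for every $j\ne k$,
$$\int d_j|\hat f_k^m-\hat g_k^m|^2\,\mathrm d\xi\lesssim\|f_k^m-g_k^m\|_{L^1}^2\lesssim N^{-1}\|f_k^m\|^2.\tag{4.8}$$
Finally, $d_0\le L^{-1}\rho d_0+L/N$, because $\rho=L$ for $|\xi|\le N/L$ and $d_0\le1/|\xi|$. This proves (4.6). ∎

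**Proposition 4.2.** *If $c_0$ is small enough, then for almost every $t$,*
$$\frac12\frac{d\mathcal E}{dt}+\frac{c_0}4\mathcal D\le\langle\mathcal F,\mathcal Z\rangle+C_0\langle J,b\rangle+C\Big(\frac{L^2}N(\mathbf 1_{t<t_*}+\mu^2)+\nu\mathbf 1_{R=1}\Big)\mathcal E.$$

*Proof.* By (4.1),
$$(r_m^2\partial_t+\zeta\partial_\theta)g^m=\zeta P_m\big(\sigma(\mathcal F+\nu\Delta f)\big).$$
On the Fourier side, the operator on the left is $r_m^2\partial_t-k\partial_\xi$. Since $|d\zeta|=2\zeta\,dy$, the forcing terms contribute exactly $\langle\mathcal F,\mathcal Z\rangle+C_0\langle J,b\rangle$ to $\frac12\frac{d\mathcal E}{dt}$. The other contributions are as follows.

*The radial part of $\|r\mathbf wf\|^2+C_0\|b\|^2$.* This is estimated by Lemma 2.1. In the multiplier part of $\mathcal E$, the term containing $\partial_tw_0$ is nonpositive.

*Diffusion of $f_{\neq}$ in the enstrophy, and all terms containing $\partial_tw$.* By (2.2) and (2.3), these are at most
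$$-\tfrac\nu2\|w\nabla f_{\neq}\|^2+C(\nu+c_0^2LN^{-1})\|wf_{\neq}\|^2 .$$

*Diffusion tested against $Z$.* By (4.4),
$$\nu|\langle\nabla f,\nabla Z\rangle|\le\tfrac\nu8\|\mathbf w\nabla f\|^2+Cc_0^2L^2N^{-1}\big(\|wf_{\neq}\|^2+\mu^2\mathcal E\big).$$

*The derivative $(r_m^2\partial_t-k\partial_\xi)\mathfrak n$.* By (4.3), it contributes at most
$$-\frac{c_0}2\mathcal Q+Cc_0\sum_{m,\,k\ne0}w_{m,k}^2\int|\partial_\xi\rho|\,|\hat g_k^m|^2\,\mathrm d\xi .$$

For $t<t_*$, use $|\partial_\xi\rho|\le L^2/N$ and $\|wf_{\neq}\|^2\le\mathcal E$. For $t\ge t_*$, we have $L=1$ and $|\partial_\xi\rho|\le\nu\xi^2$. By (4.5) and (4.7), the errors involving $f_{\neq}$ are then at most
$$C(c_0^2+N^{-2})\mathcal D+Cc_0\nu\|w\nabla f_{\neq}\|^2 .$$
They are absorbed when $c_0$ is small and $N$ is large. ∎

## 5. Estimates of the nonlinear terms

We call a function of time *admissible* if its absolute value is at most
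$$\mathsf P\big(N^{-\frac12}+\nu^{-\frac12}\mathcal E^{\frac12}\big)\mathcal D+\big(\alpha_1\mathcal E^{\frac12}+\alpha_2\big)\big(\mathcal D^{\frac12}+\alpha_1\mathcal E^{\frac12}\big)+\alpha_3\mathcal E^{\frac12},\tag{5.1}$$
for some nonnegative functions $\alpha_i(t)$ satisfying
$$\|\alpha_1\|_{L^2_t}\le\mathsf P,\qquad\|\alpha_2\|_{L^2_t}+\|\alpha_3\|_{L^1_t}\le\mathsf PSN^{-\frac12-\eta}.\tag{5.2}$$
Finite sums of admissible functions are admissible. To check (5.2), we use
$$L+t_*/N+NS\le\mathsf P,\qquad\|\mu^\beta\|_{L^2_t}\lesssim N^{\frac12}\quad(\beta>\tfrac12),\qquad\|\mu^{\frac12}\langle t\rangle^{-1}\|_{L^1_t}\lesssim\log N .$$
In particular, the last term in Proposition 4.2 is admissible.

We also record some consequences of (3.7) and (4.4)–(4.6):
$$\|\Phi_{\neq}\|_+\le\mathsf P\big(\mathcal D^{\frac12}+S\langle t\rangle^{-1}\big),\qquad\|w^{-1}\mathcal Z_{\neq}\|\le\mathsf P\|wf_{\neq}\|,\qquad\|w^{-1}\mathcal Z\|+\|b\|_{L^\infty}\le\mathsf P\mathcal E^{\frac12}.\tag{5.3}$$
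The bound for $b$ uses $b'=r^2f_0$.

### 5.1. The echo term

For $\phi$ with zero angular mean, let $\mathcal R[\phi]=\langle2\tau\,\partial_\theta\phi\,\partial_\theta\widetilde W,\mathcal Z\rangle$.

**Lemma 5.1.** *We have*
$$|\mathcal R[\phi]|\lesssim K^2L^{\frac14}\,\vartheta\,\mu^{\frac\varepsilon2}\,\|\phi\|_+\big(\mathcal Q+L^3N^{-1}\mu\,\mathcal E\big)^{\frac12}.$$

*Proof.* **Step 1. Localization.** Put
$$\phi_{m,l}=v_m|l|^{\frac12}\big(|l|\,\|\phi_l\|_{L^2(I_m)}+\|\phi_l'\|_{L^2(I_m)}\big),\qquad\text{so that}\qquad\sum_{m,l}\phi_{m,l}^2\lesssim\|\phi\|_+^2 .$$
For $j,l\ne0$, let $k=j+l$. Then $\lambda\approx|j|+|l|$. With all norms taken on $I_m$, the product $T=l\phi_lh_j$ satisfies
$$\begin{aligned}\lambda^{\frac12}\|T\|+\lambda^{-\frac12}\|T'\|&\lesssim\|h_j\|_{L^\infty}\big(|l|^{\frac32}\|\phi_l\|+|l|^{\frac12}\|\phi_l'\|\big)+\big(|j|^{\frac12}\|h_j\|+|j|^{-\frac12}\|h_j'\|\big)|l|\,\|\phi_l\|_{L^\infty}\\&\lesssim|j|^{-\frac32}\|h_j\|_{m,j}\,v_m^{-1}\phi_{m,l}.\end{aligned}$$
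This bound survives multiplication by uniformly Lipschitz cutoffs. Since $T|_{y=0}=0$, it also survives extension by zero and, by Poincaré's inequality, multiplication by $\sigma$.

The function $\mathcal Z_k$ is a sum over $m$ of $w_{m,k}^2f_k^m$ and $\sigma w_{m,k}^2\mathfrak n(D_\zeta)g_k^m$, each multiplied by such a cutoff. Apply (2.5) after moving the factor $e^{-ij\tau_m\zeta}$ onto these functions. Using $\mathfrak n\lesssim\rho$, (3.2) and (3.4), we obtain
$$|\mathcal R[\phi]|\lesssim KN\sum_{m,j,l}\frac{s_m\,e^{-cj^2s_m^3}}{|j|^{1/2}\,r_m^{1+\varepsilon}}\,S_{m,j}\,\phi_{m,l}\,w_{m,k}\Big(\int d_j\big(|\hat f_k^m|^2+\rho^2|\hat g_k^m|^2\big)\mathrm d\xi\Big)^{\frac12}.\tag{5.4}$$

**Step 2. Comparison with the dissipation.** Let $\rho_j=\rho(j\tau_m)=\min(L,1/(|j|s_m))$. The function $1/\rho$ is $N^{-1}$-Lipschitz and bounded below by $1/L$. So $\rho\approx\rho_j$ when $|\xi+j\tau_m|\le N/(2L)$. Outside this interval, $d_j\le L/N$. Therefore
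$$(1+\rho^2)d_j\lesssim(\rho_j+\rho_j^{-1})\rho d_j+L^3/N .$$
By (4.8), the integral in (5.4) is at most $C(\rho_j+\rho_j^{-1})\omega_j^{-1}w_{m,k}^{-2}\,z_{m,j,k}^2$, where
$$z_{m,j,k}^2=\omega_jw_{m,k}^2\Big(\int\rho d_j|\hat g_k^m|^2\,\mathrm d\xi+\frac{L^3}N\|f_k^m\|^2\Big).$$
These numbers satisfy
$$\sum_{m,k}\sum_{j\ne0,k}z_{m,j,k}^2\lesssim\mathcal Q+L^3N^{-1}\mu\,\mathcal E .$$

**Step 3. Summation.** Write $s=s_m$ and $x=|j|s^{3/2}$. Since $|j|\ge1$,
$$\rho_j+\rho_j^{-1}\le(L/s)^{\frac12}+1+|j|s\le s^{-\frac12}\big(L^{\frac12}+x^{\frac13}+x\big).$$
Also, $\omega_j^{-1/2}|j|^{-1/2}=\mu^{-1/2}x^{1/18}s^{-1/12}$. Using $x^2\ge s^3$ and then (3.2), we find
$$\frac{s\,e^{-cx^2}}{|j|^{1/2}r_m^{1+\varepsilon}}\Big(\frac{\rho_j+\rho_j^{-1}}{\omega_j}\Big)^{\frac12}\lesssim L^{\frac14}\mu^{-\frac12}r_m^{-1-\varepsilon}s^{\frac23}e^{-cs^3/2}\lesssim L^{\frac14}\vartheta\,\mu^{\frac\varepsilon2}.$$
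It remains to sum $S_{m,j}\phi_{m,l}z_{m,j,j+l}$ over $(m,j,l)$. Cauchy–Schwarz and $NS\le K$ give the lemma. ∎

**Proposition 5.2.** *The quantity $|\mathcal R[\Phi_{\neq}]|$ is at most $Cc_0^2\mathcal D$ plus an admissible function.*

*Proof.* Write $\Phi_{\neq}=\psi+\Phi^{(1)}+\Phi^{(2)}$.

Apply Lemma 5.1 to $\psi$. The part containing $\mathcal E$ is admissible, with $\alpha_1=\mathsf PN^{-1/2}\mu^{(1+\varepsilon)/2}$. For the part containing $\mathcal Q$, we use (4.6).

- If $t<t_*$, then $K^2L^{-1/4}=c_0^2$. This part is at most $Cc_0^2\mathcal Q+\mathsf PN^{-1/2}\mathbf 1_{t<t_*}\mathcal E^{1/2}\mathcal D^{1/2}$, and the last term is admissible.
- If $t\ge t_*$, then $L=1$ and $K^2\mu^{\varepsilon/2}\le c_0^2$. This part is at most $Cc_0^2\mathcal D$.

By Lemma 5.1 and (3.8), $\mathcal R[\Phi^{(1)}]$ is admissible, with the same $\alpha_1$ and with $\alpha_2=\mathsf P\vartheta\|\Phi^{(1)}\|_+$.

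Finally, $r\tau\le t$, so (3.5), (3.8) and (5.3) give
$$|\mathcal R[\Phi^{(2)}]|\le2t\,\|r^{-1}\partial_\theta\Phi^{(2)}\|_{L^\infty}\|w\partial_\theta\widetilde W\|\,\|w^{-1}\mathcal Z\|\le\mathsf PS^2N^{\frac14}\mu\langle t\rangle^{-1}\mathcal E^{\frac12}.$$
The coefficient has $L^1_t$ norm at most $\mathsf PSN^{-3/4}\log N$, so this term is admissible too. ∎

### 5.2. The transport term

**Proposition 5.3.** *The function $\langle\{\Phi,f\},\mathcal Z\rangle$ is admissible.*

*Proof.* We have $\{\Phi,f\}=(b+\bar b)\partial_\theta f+\{\psi,f\}+\{\widetilde\Phi,f\}$.

**Step 1. The mean flow.** The term $(b+\bar b)\partial_\theta f$ is orthogonal to $\mathbf w^2f$. By (4.4) and (4.5),
$$|\langle b\,\partial_\theta f,Z\rangle|\le\|b\|_{L^\infty}\|wf_{\neq}\|\,\|w^{-1}\partial_\theta Z\|\le\mathsf PN\mathcal E^{\frac12}\mathcal D,$$
which is admissible.

For $\bar b$ we use a commutator. By (3.3), the restriction of $\zeta\bar b$ to $I_m$ has a real extension $\beta_m(\zeta)$ with $\|\beta_m\|_{H^2(\mathbb R)}\lesssim S$. In particular, $\|\xi\hat\beta_m\|_{L^1}\lesssim S$. Since $\mathfrak n(D_\zeta)$ is self-adjoint,
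$$\langle\bar b\,\partial_\theta f,Z\rangle=\frac12\sum_{m,\,k\ne0}w_{m,k}^2\int ik\,[\mathfrak n(D_\zeta),\beta_m]g_k^m\;\overline{g_k^m}\,d\zeta .$$
The elementary bound $|\arctan x-\arctan x_1|\lesssim|x-x_1|/\langle x\rangle$ gives
$$|k|\,|a(\xi)-a(\xi_1)|\lesssim|\xi-\xi_1|\Big(\sum_{j\ne k}\frac{\omega_j|k|}{|k-j|}\Big(\frac{d_j(\xi)}\lambda\Big)^{\frac12}+\frac1N\Big)\lesssim|\xi-\xi_1|\Big(d(\xi)^{\frac12}+\frac1N\Big).$$
In the last step we used Cauchy–Schwarz and
$$\sum_{j\ne k}\frac{\omega_jk^2}{(k-j)^2\lambda}\le\sum_{j\ne k}\frac{\omega_j|k|}{|k-j|}\lesssim1 .$$
Since $\rho\le L$ and $|\partial_\xi\rho|\le L^2/N$, it follows that
$$|k|\,|\mathfrak n(\xi)-\mathfrak n(\xi_1)|\lesssim L^2|\xi-\xi_1|\big((\rho d)^{\frac12}(\xi)+N^{-1}\big).$$
Young's convolution inequality now yields
$$|\langle\bar b\,\partial_\theta f,Z\rangle|\lesssim L^2S\big(\mathcal Q^{\frac12}+N^{-1}\|wf_{\neq}\|\big)\|wf_{\neq}\|\le\mathsf PN^{-\frac12}\mathcal D .$$

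**Step 2. A general bound.** Let $\phi$ be $\psi$ or $\widetilde\Phi$. Integration by parts gives
$$\langle\{\phi,f\},\mathbf w^2f\rangle=\big\langle\partial_\theta\phi\,f_{\neq},\;ww'f_{\neq}+2w_0w_0'f_0-(w^2-w_0^2)f_0'\big\rangle=:T_1,$$
$$\langle\{\phi,f\},Z\rangle=\langle f,\partial_\theta\phi\,Z'\rangle-\langle f,\phi'\,\partial_\theta Z\rangle=:T_2+T_3 .$$
By (2.1), (2.2) and (2.4),
$$|T_1|\lesssim\|\phi\|_+\|rwf_{\neq}\|\big(\|\mathbf w\nabla f\|+\|w_0f_0\|\big).$$
In $T_2$, only $f_{\neq}$ pairs with $Z_0$. Hence
$$|T_2|\lesssim\|\phi\|_+\big(\|rw_0f\|\,\|w^{-1}\partial_\theta Z'\|+\|wf_{\neq}\|\,\|rw_0^{-1}Z_0'\|\big).$$
By (4.4), (4.5) and $\nu^{-1/2}=N^{3/2}$, we conclude that
$$|T_1|+|T_2|\lesssim LN^{\frac32}\|\phi\|_+\,\mathcal E^{\frac12}\mathcal D^{\frac12}.\tag{5.5}$$
The first line of (4.4) also implies $\|w^{-1}\partial_\theta Z\|_{L^\infty_yL^2_\theta}\lesssim LN^{1/2}\|wf_{\neq}\|$. Therefore
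$$|T_3|\le\|rw_0f\|\,\|v\phi'\|_{L^2_yL^\infty_\theta}\|w^{-1}\partial_\theta Z\|_{L^\infty_yL^2_\theta}\lesssim LN\|v\partial_\theta\nabla\phi\|\,\mathcal E^{\frac12}\mathcal D^{\frac12}.\tag{5.6}$$

**Step 3. Conclusion.** For $\phi=\psi$, Lemma 4.1 bounds (5.5) and (5.6) by $\mathsf P\nu^{-1/2}\mathcal E^{1/2}\mathcal D$.

For $\phi=\widetilde\Phi$ we may assume Case I, and we use (3.7). The bound (5.6) is admissible with $\alpha_1=\mathsf PNS\langle t\rangle^{-1}$. For $t>N$, the bound (5.5) is admissible with $\alpha_1=\mathsf PN^{3/2}St^{-1}\mathbf 1_{t>N}$. For $t\le N$ we have $w=w_0$, so the term of $T_1$ containing $f_0'$ vanishes. Then (4.4) gives
$$|T_1|+|T_2|\lesssim LN\|r^{-1}\partial_\theta\widetilde\Phi\|_{L^\infty}\,\mathcal E .$$
By (3.7), the coefficient has time integral at most $\mathsf P$. ∎

### 5.3. The remaining terms

**Proposition 5.4.** *The functions $\langle\mathcal F_i,\mathcal Z\rangle$ for $i=1,2,3$, $\langle\mathcal V,\mathcal Z\rangle$ and $\langle J,b\rangle$ are admissible.*

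*Proof.* We use (5.3) throughout. By (2.4) and (3.6),
$$|\langle\mathcal F_1,\mathcal Z\rangle|\le\mathsf PS\mu^{\frac{1+\varepsilon}2}\big(\mathcal D^{\frac12}+S\langle t\rangle^{-1}\big)\mathcal E^{\frac12}.$$

The terms $\mathcal F_2$, $\mathcal F_3$ and $\mathcal V$ have zero angular mean, so they pair only with $\mathcal Z_{\neq}$. From $w\le rvw_0$ and (3.3), we get $\|w\mathcal F_2\|\lesssim S\|\Phi_{\neq}\|_+$. Thus, by (4.5),
$$|\langle\mathcal F_2,\mathcal Z\rangle|\le\mathsf PN^{-\frac12}\mathcal D+\mathsf PS^2\langle t\rangle^{-1}\big(\mathbf 1_{t\le N}\mathcal E^{\frac12}+\mathbf 1_{t>N}N^{\frac12}\mathcal D^{\frac12}\big).$$
By (3.5),
$$|\langle\mathcal F_3,\mathcal Z\rangle|\le\mathsf PSN^{\frac12}\mu\,\mathcal E^{\frac12}\mathcal D^{\frac12}.$$
In $\mathcal V$, we integrate the term $\partial_y\Gamma\widetilde W$ by parts. Then (3.5) and (4.4) give
$$|\langle\mathcal V,\mathcal Z\rangle|\lesssim\nu KS\mu\big(\|w^{-1}\mathcal Z_{\neq}'\|+N\|w^{-1}\mathcal Z_{\neq}\|\big)\le\mathsf PSN^{-\frac32}\mu\,\mathcal D^{\frac12}.$$
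Finally, since $vw\ge1$,
$$|\langle J,b\rangle|\lesssim\|\Phi_{\neq}\|_+\|wW_{\neq}\|\,\|b\|\le\mathsf P\big(\mathcal D^{\frac12}+S\langle t\rangle^{-1}\big)\big(N^{\frac12}\mathcal D^{\frac12}+S\mu\big)\mathcal E^{\frac12}.$$
Each of these bounds has the form (5.1), with $\|\alpha_1\|_{L^2_t}\le\mathsf P$ and $\|\alpha_2\|_{L^2_t}+\|\alpha_3\|_{L^1_t}\le\mathsf PSN^{-1}\log N$. ∎

## 6. Proof of Theorem 1.1 and Theorem 1.2

Fix $c_0$ so small that Proposition 4.2 holds and that $Cc_0^2\le c_0/8$ in Proposition 5.2. From now on, constants may depend on $c_0$. Put $S_\flat=\|W^\flat\|_Y$ in Case I and $S_\flat=\mathcal M$ in Case II. Then $\mathcal E(0)\le\mathsf PS_\flat^2$.

By (4.2) and Propositions 4.2 and 5.2–5.4, the quantity $\frac12\frac{d\mathcal E}{dt}+\frac{c_0}8\mathcal D$ is at most an expression of the form (5.1). Let $M=\exp(C_1K^n)$, where $C_1$ and $n$ are large and depend only on $\varepsilon,q$. Set
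$$\gamma=\frac1{2n},\qquad C_*=3C_1,\qquad\text{so that}\qquad M_K=M^3 .$$
Since $K\le|\log\nu|^\gamma$, we have $M\le\exp(C_1|\log\nu|^{1/2})$. For small $\nu$ it follows that
$$4M^3\le N^\eta.\tag{6.1}$$

Suppose that $\mathcal E^{1/2}\le\nu^{1/2}/M$ on an interval $[0,T]$. Then the first term in (5.1) is at most $c_0\mathcal D/32$. Young's inequality gives
$$\frac{d\mathcal E}{dt}+\frac{c_0}8\mathcal D\le C\big(\alpha_1^2\mathcal E+\alpha_2^2+\alpha_3\mathcal E^{\frac12}\big).$$
The jump at $t_*$ has the favorable sign. Gronwall's inequality and (5.2) therefore yield
$$\sup_{[0,T]}\mathcal E^{\frac12}+\Big(\int_0^T\mathcal D\,dt\Big)^{\frac12}\le e^{\mathsf P}\big(S_\flat+SN^{-\frac12-\eta}\big)\le M\big(S_\flat+SN^{-\frac12-\eta}\big).\tag{6.2}$$
The quantities $\mathsf P$ do not depend on $C_1$ or $n$, so these two constants can indeed be chosen as required.

By hypothesis, $S_\flat\le M^{-3}\nu^{1/2}$. In Case II this fixes the constant $c$ of Theorem 1.2. Also, $SN^{-1/2}\le K\nu^{1/2}$, and we may assume $M\ge\max(4,K)$. By (6.1), the right side of (6.2) is at most $\nu^{1/2}/(2M)$. The same bound holds for $\mathcal E(0)^{1/2}$, so a continuity argument proves (6.2) for all $T$.

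We have $r^{1+\varepsilon}\Lambda\lesssim w$ and $r^{\varepsilon-1}(1+t/N)^q\lesssim v$. Lemma 4.1, (6.1) and (6.2) thus give
$$\mathcal N(f)\le M^2\big(S_\flat+SN^{-\frac12-\eta}\big)\le M_KS_\flat+\nu^{\frac16}S .$$
On the other hand, (3.3), (3.5) and (3.7) give
$$\mathcal N(W^a)\lesssim S\big(1+KN^{-\frac12}\big)\lesssim S,$$
with a constant independent of $C_1$. Adding these two bounds and undoing the scaling of Section 1.1 proves both theorems. ∎

## Appendix A. Reduction to smooth data

The hypotheses of either theorem imply $U(0)\in H^1(\Omega)$. In the rotating frame $V^\star$ and $\nabla_xV^\star$ are bounded, and $\|W(t)\|_{L^2(\Omega)}$ is nonincreasing. The classical two-dimensional theory gives a unique global solution $U\in C([0,\infty);H^1)$. It depends continuously on the data in $C([0,T];L^2)$ for every $T$.

If $W(0)\in C_c^\infty(\Omega)$, the solution is smooth. Its vorticity solves a heat equation whose drift is bounded together with its derivatives. Hence $W$ and its derivatives decay faster than any power of $r$, locally uniformly in time. This justifies all the computations above.

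The space $C_c^\infty(\Omega)$ is dense in $X$ and in $Y$. It is also dense for the norm $\mathcal M$. Indeed, the radial part of $\mathcal M$ is equivalent to $\|b\|_{H^1(dy)}$, and $b$ can be approximated by smooth functions that have bounded support and are constant near $y=0$.

Choose approximations of the data whose norms do not exceed the original ones. The corresponding initial velocities converge in $L^2(\Omega)$. The estimates of Section 6 then pass to the limit by weak lower semicontinuity.

## Appendix B. Basic properties of $\mathcal G_k$

**Lemma B.1.** *Let $k\ne0$ and $\phi=\mathcal G_k\sum_mE_mu_m$, where $E_m$ is defined with any fixed cutoff $\tilde\chi\in C_c^\infty(-2,2)$. Then*
$$|k|\big(\|v\phi'\|^2+k^2\|v\phi\|^2\big)\lesssim\sum_mv_m^2|u_m|_{|k|}^2,\tag{B.1}$$
$$\|r^{-1}\phi\|_{L^\infty}\lesssim\sum_mr_m^{-1}\int\frac{|\hat u_m(\xi)|}{k^2+\xi^2}\,d\xi.\tag{B.2}$$

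*Proof.* It suffices to treat finite sums, for which $\phi=O(e^{-|k|y})$. By (2.2),
$$-\operatorname{Re}\langle\phi''-k^2\phi,v^2\phi\rangle=\|(v\phi)'\|^2+k^2\|v\phi\|^2-\|v'\phi\|^2\gtrsim\|v\phi'\|^2+k^2\|v\phi\|^2 .$$
Since $\phi(0)=0$, the zero extension of $\tilde\chi(y-m)v^2\phi/(2\zeta)$ lies in $H^1(\mathbb R)$. By (2.5), the left side is therefore at most
$$C|k|^{-\frac12}\sum_mv_m|u_m|_{|k|}\big(\|v\phi'\|_{L^2(I_m)}+|k|\,\|v\phi\|_{L^2(I_m)}\big).$$
Cauchy–Schwarz gives (B.1).

For (B.2), fix $y$. Regard $T=\tilde\chi(y'-m)G_k(y,y')/(2\zeta)$ as a function of $\zeta=\zeta(y')$, extended by zero. It is continuous, and its derivative can jump only at $y'=y$ and $y'=0$. Away from these points,
$$\partial_{y'}^2G_k=k^2G_k,\qquad|k|G_k+|\partial_{y'}G_k|\lesssim e^{-|k||y-y'|}.$$
Thus $k^2\|T\|_{L^1}$ and the total mass of the measure $\partial_\zeta^2T$ are both $O(e^{-|y-m|})$. It follows that $|\hat T(\xi)|\lesssim e^{-|y-m|}(k^2+\xi^2)^{-1}$. Parseval's identity and $r^{-1}e^{-|y-m|}\le r_m^{-1}$ give (B.2). ∎

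## References

[1] X. An, T. He, T. Li, *Nonlinear asymptotic stability and transition threshold for 2D Taylor–Couette flows in Sobolev spaces*, Comm. Math. Phys. 405 (2024).

[2] J. Bedrossian, S. He, S. Iyer, F. Wang, *Stability threshold of nearly-Couette shear flows with Navier boundary conditions in 2D*, Comm. Math. Phys. 406 (2025).

[3] J. Bedrossian, V. Vicol, F. Wang, *The Sobolev stability threshold for 2D shear flows near Couette*, J. Nonlinear Sci. 28 (2018).

[4] Q. Chen, Z. Li, C. Miao, *The optimal transition threshold for the 2D Couette flow in the infinite channel*, arXiv:2510.18365.

[5] S. He, B. Niu, W. Zhao, *Couette flow with Robin boundary condition (I): the viscosity-independent friction*, arXiv:2607.17468.

[6] H. Li, N. Masmoudi, W. Zhao, *A dynamical approach to the study of instability near Couette flow*, Comm. Pure Appl. Math. 77 (2024).

[7] H. Li, N. Masmoudi, W. Zhao, *Asymptotic stability of two-dimensional Couette flow in a viscous fluid*, arXiv:2208.14898.

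[8] T. Li, P. Zhang, Y. Zhang, *Linear enhanced dissipation for the 2D Taylor–Couette flow in the exterior region: a supplementary example for Gearhart–Prüss type lemma*, arXiv:2501.14187.

[9] T. Li, P. Zhang, Y. Zhang, *Nonlinear asymptotic stability of 2D Taylor–Couette flow in the exterior disk*, arXiv:2503.20253.

[10] Y. Maekawa, *On stability of steady circular flows in a two-dimensional exterior disk*, Arch. Ration. Mech. Anal. 225 (2017).

[11] N. Masmoudi, W. Zhao, *Enhanced dissipation for the 2D Couette flow in critical space*, Comm. Partial Differential Equations 45 (2020).

[12] N. Masmoudi, W. Zhao, *Stability threshold of two-dimensional Couette flow in Sobolev spaces*, Ann. Inst. H. Poincaré C 39 (2022).

[13] D. Wei, Z. Zhang, *Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow*, Tunis. J. Math. 5 (2023).

[14] D. Wei, Z. Zhang, *Asymptotic stability threshold of the 2D Couette flow in a finite channel*, Ann. Inst. H. Poincaré C 43 (2026), 501–540.
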